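\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Dt}{\partial_t}
\newcommand{\Dx}{\partial_x}
\newcommand{\Dxx}{\partial_x^2}
\newcommand{\eps}{\epsilon}
\newcommand{\loc}{_{\rm loc}}
\newcommand{\nin}{n^{\rm in}}
\newcommand{\bnin}{\bar n^{\rm in}}

\begin{document}

\title[Relaxation in a Model of the Kompaneets Equation]
{Relaxation to Equilibrium by the Maximum Principle\\
for a Model of the Kompaneets Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Levermore, Liu and Pego studied a model of the Kompaneets equation in
which photons can escape into a condensate at zero energy. They proved
that each nonzero solution converges to an equilibrium. We give a short
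proof that uses no entropy, no compactness of orbits and no invariance
principle. Solutions below the largest equilibrium converge exponentially,
by the linear maximum principle for the cumulative photon number, and
every other solution is eventually close to one of these. This yields the
rate $t^{-1/2}$ in $L^1$, uniformly over all initial data. We also give
short proofs of the accompanying theorems on well-posedness, regularity
and condensation, with no growth condition at zero energy.
\end{abstract}

\maketitle

\section{Introduction}

Compton scattering by thermal electrons changes the energies of photons
but not their number. For homogeneous and isotropic radiation, Kompaneets
\cite{K57} described this process by the equation
\[
  \Dt f=x^{-2}\,\Dx\bigl[x^4(\Dx f+f+f^2)\bigr],
\]
where $x>0$ is the scaled photon energy and $f$ is the occupation number.
Levermore, Liu and Pego \cite{LLP} omitted the term $f$ from the flux and
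confined the energy to $0<x<1$. For the density $n=x^2f$, their model reads
\begin{equation}\label{e:model}
  \Dt n=\Dx J[n],\qquad J[n]=x^2\Dx n+n^2-2xn,\qquad J[n]\big|_{x=1}=0 .
\end{equation}
Nothing is prescribed at $x=0$. Their main theorem states that each nonzero
solution converges in $L^1$ to an equilibrium. Our purpose is to give a
simpler proof of this theorem and of the results on which it rests.

\subsection{Structure of the Model}

The flux vanishes on the zero solution and on the equilibria
\[
  n_\mu(x)=\frac{x^2}{x+\mu},\qquad 0\le\mu<\infty .
\]
These decrease with $\mu$, and the largest is $n_0=x$. Write
$N[n]=\int_0^1n\,dx$ for the photon number. The map $\mu\mapsto N[n_\mu]$
is a bijection from $[0,\infty)$ onto $(0,\frac12]$, and because the
equilibria are ordered,
\begin{equation}\label{e:ordered}
  \|n_\mu-n_\nu\|_1=\bigl|N[n_\mu]-N[n_\nu]\bigr| .
\end{equation}
We will make repeated use of the identity
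\begin{equation}\label{e:diff}
  J[u]-J[v]=x^2\Dx(u-v)+(u+v-2x)(u-v).
\end{equation}

\subsection{Condensation and Convergence}

No equilibrium holds more than $\frac12$ photons. An excess leaves through
$x=0$, and this outflow is interpreted as Bose--Einstein condensation.
The limit of a solution therefore cannot be read off from a conservation
law. In \cite{LLP} it is found dynamically. An Oleinik inequality makes
orbits compact. A strict $L^1$ contraction for solutions that cross
transversely then shows that limit points are stationary. A further
argument, based on the persistence of the outflow, excludes the limit zero.

\subsection{Present Approach}

We replace these steps by two observations.

First, a solution $v\le x$ loses no photons, so its limit $n_\mu$ is known
in advance. The primitive $W=\int_x^1(v-n_\mu)\,dy$ vanishes at both ends
of the interval and solves
\[
  \Dt W=x^2\Dxx W+b\,\Dx W,\qquad b\le0 .
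\]
The barrier $\sqrt x\,e^{-t/4}$ forces $W$ to decay. Since the flux is
quadratic, $(v-n_\mu)^2$ equals an expression that is linear in $W$, so
$v-n_\mu$ decays as well.

Second, the supersolution found in \cite{LLP} shows that an arbitrary
solution at time $s$ lies within $O(s^{-1/2})$ of $\min\{n(s),x\}$. By
$L^1$ contraction, it stays that close to a solution of the first kind.

The underlying theory also becomes shorter. The cumulative number
$\int_x^1n\,dy$ satisfies a linear Dirichlet condition at $x=1$, so every
weak solution is smooth by linear theory. We then keep a quadratic term
that is discarded in the comparison estimate of \cite{LLP}. It absorbs the
error made in cutting off near $x=0$. The resulting inequality gives
uniqueness, and it also shows that a single sequence of approximate
solutions is Cauchy.

The outside results we use are the Gagliardo--Nirenberg inequality and
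textbook facts on linear parabolic equations. They are stated where they
are needed. No result of \cite{LLP} is assumed.

\subsection{Related Literature}

For the full Kompaneets equation, Escobedo, Herrero and Vel\'azquez
\cite{EHV} constructed global solutions and showed that an outflow can
begin in finite time. Ballew, Iyer, Levermore, Liu and Pego \cite{BILLP}
proved convergence to equilibrium for that equation, using entropy
dissipation and LaSalle's principle. Ballew, Iyer and Pego \cite{BIP}
treated a hyperbolic model by compactness and $L^1$ contraction. We consider
only the model \eqref{e:model}.

Several ingredients are borrowed. From \cite{LLP} come the supersolution,
the weights $x^p$, the truncation of the domain, the energy estimate, the
equation for $\Dx n$ behind the Oleinik inequality, and the condensation
arguments of Section~\ref{s:cond}. The solution issuing from the minimum of
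$n(s)$ and the largest equilibrium was used in \cite{BIP} to bound the
limiting photon number from below, and a bound of the same form appears in
\cite{BILLP}. Here that solution serves to approximate the whole future orbit.

Applying the maximum principle to a primitive goes back at least to Il'in
and Oleinik \cite{IO}. Cumulative distribution functions are also the basis
of the study of a bosonic Fokker--Planck equation in \cite{CHR}. That a
strictly convex flux turns weak convergence into strong convergence is
familiar from conservation laws. The removal of growth conditions by an
absorption term follows an idea of Brezis \cite{Br84}, and the singular
barrier in subsection~\ref{s:oleinik} is of Keller--Osserman type.

\subsection{Plan of the Paper}

The results are stated in Section~\ref{s:results}. Sections~\ref{s:unique}
and~\ref{s:exist} treat uniqueness and existence, Section~\ref{s:cond}
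treats condensation, and Section~\ref{s:large} contains the proof of
convergence. Regularity is proved in Appendix~\ref{s:reg}, which depends on
nothing else in the paper. A reader who wants only the convergence theorem
may skip subsection~\ref{s:oleinik} and Section~\ref{s:cond}.

\section{Main results}\label{s:results}

\subsection{The Initial-Value Problem}

For $0\le a<1$ let $Q^a=(a,1]\times(0,\infty)$, and let $Q=Q^0$. Compact
subsets of $Q^a$ may meet the line $x=1$. A \emph{weak solution in $Q^a$}
is a function $n\ge0$ such that $n,\Dx n\in L^2\loc(Q^a)$ and
\begin{equation}\label{e:weak}
  \iint\bigl(n\,\Dt\psi-J[n]\,\Dx\psi\bigr)\,dx\,dt=0
\end{equation}
for all $\psi\in C^1$ with compact support in $Q^a$. Given
\begin{equation}\label{e:data}
  \nin\ge0,\qquad \nin\in L^1\loc((0,1]),
\end{equation}
a \emph{weak solution with data $\nin$} is a weak solution in $Q$ such that
$n(t)\to\nin$ in $L^1\loc((0,1])$ as $t\to0^+$. Here $n(t)$ stands for
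$n(\cdot,t)$.

In \cite{LLP} it is required in addition that $x^p\nin\in L^1(0,1)$ and
$x^pn\in L^1((0,1)\times(0,T))$ for some $p\ge0$ and all $T$. We need
neither condition. By \eqref{e:stab} below with $\bar n=0$, the first
implies the second. For the data allowed in \cite{LLP}, the two notions of
solution therefore coincide.

\subsection{Well-Posedness and Regularity}

\begin{thm}[Comparison and uniqueness]\label{t:comp}
Let $n$, $\bar n$ be weak solutions with data $\nin$, $\bnin$. For $p\ge0$
and $t>0$ we have, with $c_p=p(p+3)$,
\begin{equation}\label{e:stab}
  \int_0^1x^p\,(n(t)-\bar n(t))_+\,dx
  \le e^{c_pt}\int_0^1x^p\,(\nin-\bnin)_+\,dx .
\end{equation}
In particular, the data determine the solution, ordered data give ordered
solutions, and $\|n(t)-\bar n(t)\|_1$ is nonincreasing in $t$.
\end{thm}

\begin{thm}[Existence and bounds]\label{t:exist}
For each $\nin$ satisfying \eqref{e:data} there is a weak solution $n$ with
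data $\nin$. It has the following properties.
\begin{itemize}
\item[(i)] $n\le S$ in $Q$, where $S(x,t)=x+(1-x)/t+2/\sqrt t$.
\item[(ii)] $\Dx n\ge-4/t$ in $Q$.
\item[(iii)] $n\in C((0,\infty);L^2(0,1))$, and for $0<s<t$,
\begin{equation}\label{e:energy}
  \|n(t)\|_2^2+2\int_s^t\!\!\int_0^1\bigl(n^2+x^2(\Dx n)^2\bigr)\,dx\,d\tau
  \le\|n(s)\|_2^2+\tfrac83(t-s).
\end{equation}
\item[(iv)] If $p\ge0$ and $x^p\nin\in L^1(0,1)$, then
$x^pn\in C([0,\infty);L^1(0,1))$.
\end{itemize}
\end{thm}

\begin{thm}[Regularity]\label{t:reg}
A weak solution in $Q^a$ agrees a.e.\ with a function that is $C^\infty$ in
$Q^a$, up to the boundary $x=1$, and satisfies \eqref{e:model} classically.
\end{thm}

We always work with this smooth representative. It has the same initial
data, because it is continuous in $t>0$ and agrees with $n(t)$ for a.e.\ $t$.

\subsection{Behavior of Solutions}

Parts (i) and (ii) of Theorem~\ref{t:exist} show that $n(x,t)+4x/t$ is
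bounded and monotone in $x$. Hence $n(0^+,t)$ exists for each $t>0$.

\begin{thm}[Condensation]\label{t:cond}
Let $n$ be the weak solution with data $\nin$.
\begin{itemize}
\item[(i)] $N[n(t)]=N[n(s)]-\int_s^tn(0^+,\tau)^2\,d\tau$ for $0<s<t$.
\item[(ii)] There is $t_*\in[0,\infty]$ such that $n(0^+,t)=0$ for
$0<t<t_*$ and $n(0^+,t)>0$ for $t>t_*$.
\item[(iii)] If $2\delta:=N[\nin]-\frac12>0$, then $n(0^+,t)>0$ as soon as
$1/(2\sqrt t)<\sqrt{1+\delta}-1$.
\item[(iv)] If $\nin\le x$, then $t_*=\infty$ and $N[n(t)]=N[\nin]$ for all $t$.
\end{itemize}
\end{thm}

The main theorem is the following.

\begin{thm}[Convergence to equilibrium]\label{t:main}
Let $n$ be the weak solution with data $\nin\not\equiv0$ satisfying
\eqref{e:data}. There is $\mu\in[0,\infty)$ such that
$\|n(t)-n_\mu\|_1\to0$ as $t\to\infty$. More precisely,
\begin{equation}\label{e:rate}
  \|n(t)-n_\mu\|_1\le\frac2t+\frac6{\sqrt t}+4e^{-t/24}
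  \qquad\text{for all $t>0$},
\end{equation}
and $N[n_\mu]\ge\int_0^1\min\{\nin,x\}\,dx$.
\end{thm}

\begin{rem}
The zero solution corresponds to $\mu=\infty$. It has to be excluded, as it
is in \cite[Section~6]{LLP}. If $\nin\le x$, then $\mu$ is determined by
$N[n_\mu]=N[\nin]$ and the convergence is exponential
(Proposition~\ref{p:below}). If $\nin\ge x$, then $x\le n\le S$, so $\mu=0$.
This last case is the only one for which \cite{LLP} gives a rate. To our
knowledge the uniform bound \eqref{e:rate} is new. We do not claim that it
is sharp.
\end{rem}

\section{Uniqueness of solutions}\label{s:unique}

Fix $\rho\in C_c^\infty((1,2))$ with $\int\rho^2=1$, and set
$\chi_\eps(x)=\int_{-\infty}^{x/\eps}\rho(y)^2\,dy$. This cutoff is
nondecreasing, vanishes for $x\le\eps$, and equals $1$ for $x\ge2\eps$. Write
\[
  L[n]=\Dt n-\Dx J[n]=\Dt n-x^2\Dxx n-2n(\Dx n-1).
\]

\begin{lem}[Local comparison]\label{l:local}
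Let $0<\eps<1$, and let $u,v$ be smooth on $[\eps,1]\times[s,t]$, with
$v\ge0$ and $L[u]\le L[v]$. Suppose that $J[u]\le J[v]$ at all points of the
line $x=1$ where $u>v$. Then for each $p\ge0$ the function
$Y(\tau)=\int_\eps^1x^p\chi_\eps\,(u(\tau)-v(\tau))_+\,dx$ satisfies
\[
  Y(t)\le e^{c_p(t-s)}\bigl(Y(s)+C_p\,\eps^{p+2}(t-s)\bigr),
\]
where $C_p$ depends only on $p$ and $\rho$.
\end{lem}

\begin{proof}
Put $w=u-v$, $b=u+v-2x$ and $\phi=x^p\chi_\eps$. By \eqref{e:diff},
$\Dt w\le\Dx(x^2\Dx w+bw)$. Let $\zeta(r)=\int_0^r\chi_\delta$, a smooth
convex approximation of $r_+$. Multiply the inequality by $\phi\,\zeta'(w)$
and integrate by parts. The boundary term at $x=1$ is nonpositive by
hypothesis, so
\begin{align*}
  \frac d{dt}\int\phi\,\zeta(w)\,dx
  &\le-\int\bigl(\phi'\zeta'(w)+\phi\,\zeta''(w)\Dx w\bigr)
        \bigl(x^2\Dx w+bw\bigr)\,dx\\
  &\le\int\bigl((x^2\phi')'\zeta(w)-\phi'b\,w\zeta'(w)
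        -\phi\,b\,w\zeta''(w)\,\Dx w\bigr)\,dx .
\end{align*}
In the second line we integrated by parts again and dropped the nonpositive
terms $-\phi'(1)\zeta(w(1,\cdot))$ and $-\int\phi x^2\zeta''(w)(\Dx w)^2$.

As $\delta\to0$, both $\zeta(w)$ and $w\zeta'(w)$ tend to $w_+$, and
$w\zeta''(w)$ tends to $0$, all boundedly. Also $b\ge w-2x$, because
$v\ge0$. Hence for $s\le t'\le t$,
\begin{equation}\label{e:kato}
  Y(t')-Y(s)\le\int_s^{t'}\!\!\int
  \bigl((x^2\phi''+4x\phi')\,w_+-\phi'\,w_+^2\bigr)\,dx\,d\tau .
\end{equation}
Let $R(y)=y^2\rho'(y)+(p+2)y\rho(y)$. With $\rho$ and $R$ evaluated at $x/\eps$,
\[
  x^2\phi''+4x\phi'=c_p\phi+2x^p\rho R,\qquad \phi'\ge\eps^{-1}x^p\rho^2 .
\]
Since $2\rho Rw_+-\eps^{-1}\rho^2w_+^2\le\eps R^2$, the inner integral in
\eqref{e:kato} is at most $c_pY(\tau)+C_p\eps^{p+2}$, where
$C_p=\int_1^2y^pR(y)^2\,dy$. Gronwall's inequality completes the proof.
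\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
By Theorem~\ref{t:reg}, the lemma applies to $u=n$ and $v=\bar n$ for $s>0$.
Letting $s\to0$ and then $\eps\to0$ gives \eqref{e:stab}. The remaining
assertions follow on taking $p=0$, since $n(s+\cdot)$ is a weak solution with
data $n(s)$.
\end{proof}

\section{Existence of solutions}\label{s:exist}

The function $S$ is a supersolution. Indeed, direct computation gives
\begin{equation}\label{e:super}
  L[S]=\frac{1-x}{t^2}+\frac{2x}t+\frac3{t^{3/2}}>0,
  \qquad J[S]\big|_{x=1}=\frac3t>0 .
\end{equation}

\subsection{The truncated problem}

Fix an integer $k\ge2$. Let $a=1/k$ and
$X=\{\psi\in H^1(a,1):\psi(a)=0\}$. In this subsection, spatial integrals
and $L^2$ norms are taken over $(a,1)$. The function
$S_k(x,t)=S(x,t+4/k^2)$ is bounded above by a constant $K$, and
$S_k(x,0)\ge k$. Define
\[
  F(x,r)=\tilde r^2-2x\tilde r,\qquad\tilde r=\min\{r_+,K\}.
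\]
Then $F$ is Lipschitz in $r$, with some constant $\Lambda$. We seek $u$ with
$u(0)=\min\{\nin,k\}$ and
\begin{equation}\label{e:trunc}
  \langle\Dt u,\psi\rangle+\int\bigl(x^2\Dx u+F(x,u)\bigr)\Dx\psi\,dx=0
  \qquad\text{for all $\psi\in X$ and a.e.\ $t$}.
\end{equation}

Suppose that $F(x,u)$ is replaced by a given function in
$L^2((a,1)\times(0,T))$. By the theorem of J.-L.~Lions
\cite[Theorem~10.9]{Br11}, the resulting linear problem has a unique solution
in $L^2(0,T;X)\cap H^1(0,T;X^*)\subset C([0,T];L^2)$ for any initial value
in $L^2$. The difference $z$ of the solutions that correspond to $F(x,v_1)$
and $F(x,v_2)$ satisfies
\[
  \frac12\frac d{dt}\|z\|_2^2+a^2\|\Dx z\|_2^2
  \le\Lambda\|v_1-v_2\|_2\,\|\Dx z\|_2 .
\]
So $v\mapsto u$ is a contraction of $C([0,T];L^2)$ when $T<2a^2/\Lambda^2$.
This time does not depend on the initial value, and \eqref{e:trunc} therefore
has a global solution $u=u_k$.

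By \eqref{e:super}, inserting $S_k$ for $u$ makes the left side of
\eqref{e:trunc} nonnegative whenever $\psi\ge0$. Subtract this inequality
from \eqref{e:trunc} and test with $z=(u-S_k)_+\in X$ to get
\[
  \frac12\frac d{dt}\|z\|_2^2+a^2\|\Dx z\|_2^2
  \le\Lambda\|z\|_2\,\|\Dx z\|_2,\qquad z(0)=0 .
\]
Hence $z=0$ by Gronwall's inequality. The same argument applies to
$z=(-u)_+$. Thus $0\le u_k\le S_k\le S$. In particular
$F(x,u_k)=u_k^2-2xu_k$, so $u_k$ is a weak solution in $Q^{1/k}$.

Finally, the choice $\psi=u$ in \eqref{e:trunc} gives
\begin{equation}\label{e:energyk}
  \frac d{dt}\|u\|_2^2+2\int\bigl(u^2+x^2(\Dx u)^2\bigr)\,dx
  =2u(1,t)^2-\tfrac23u(1,t)^3\le\tfrac83 .
\end{equation}

\subsection{Passage to the limit}

Extend $u_k$ by zero to $(0,1)$. Theorem~\ref{t:reg} and
Lemma~\ref{l:local}, with $p=0$ and $s\to0$, give for $k,l>1/\eps$
\[
  \sup_{0\le t\le T}\int_0^1\chi_\eps\,|u_k(t)-u_l(t)|\,dx
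  \le\int_0^1\chi_\eps\,|u_k(0)-u_l(0)|\,dx+2C_0\eps^2T .
\]
For fixed $\eps$, the last integral tends to zero as $k,l\to\infty$. As
$\eps$ may be arbitrarily small, $(u_k)$ is Cauchy in
$C([0,T];L^1(\delta,1))$ for all $\delta\in(0,1)$ and $T>0$. Its limit $n$
satisfies $n(0)=\nin$ and $0\le n\le S$.

The bound $u_k\le S$ shows that $u_k(t)\to n(t)$ in $L^2(0,1)$ for each
$t>0$, that $u_k\to n$ in $L^2\loc(Q)$, and that
$n\in C((0,\infty);L^2(0,1))$. By \eqref{e:energyk},
$\Dx u_k\rightharpoonup\Dx n$ weakly in $L^2\loc(Q)$. We may thus pass to the
limit in \eqref{e:weak}, and \eqref{e:energy} follows from
\eqref{e:energyk} by lower semicontinuity. This proves existence and parts
(i) and (iii) of Theorem~\ref{t:exist}.

In part (iv), only continuity at $t=0$ is in question. Estimate
\eqref{e:stab} with $\bar n=0$, together with convergence in $L^1(\delta,1)$,
gives $\limsup_{t\to0}\int_0^\delta x^pn(t)\,dx\le\int_0^\delta x^p\nin\,dx$.
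The right side tends to zero with $\delta$, which proves (iv).

\subsection{The Oleinik inequality}\label{s:oleinik}

It remains to prove part (ii). The slope $w=\Dx n$ solves
\[
  \Dt w=x^2\Dxx w+2(n+x)\Dx w+2w^2-2w .
\]
At $x=1$ we have $w=1-(n-1)^2$ and $0\le n\le1+2/\sqrt t$, so $w\ge-4/t$
there. For $0<\eps<1$ and $s>0$, let
\[
  A(t)=\frac4{t-s},\qquad B(x)=\frac{4\eps}{(x-\eps)^2}.
\]
Consider $w+A+B$ on $(\eps,1]\times(s,T]$. It is positive at $x=1$, and it
tends to $+\infty$ as $x\to\eps$ or $t\to s$. If it is not positive
everywhere, it has a first zero, located in $\eps<x<1$. There
$w=-A-B$, $\Dx w=-B'>0$, $\Dxx w\ge-B''$ and $\Dt w\le-A'=A^2/4$. Since
$n\ge0$, the equation gives
\[
  \frac{A^2}4\ge2A^2+\bigl(2B^2+2B-2xB'-x^2B''\bigr)
  =2A^2+\frac{8\eps^2\bigl(4(1-x)+\eps\bigr)}{(x-\eps)^4},
\]
which is false. Hence $w>-A-B$. Letting $\eps,s\to0$ proves (ii).\qed

\section{Formation of a condensate}\label{s:cond}

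\begin{proof}[Proof of Theorem~\ref{t:cond}]
(i) For $\eps<\frac12$, integration by parts gives
\[
  \frac d{dt}\int_0^1\chi_\eps n\,dx
  =\int_0^1\bigl(x^2\chi_\eps''+4x\chi_\eps'\bigr)n\,dx
   -\int_0^1\chi_\eps'\,n^2\,dx .
\]
On $[s,t]$ the solution is bounded. So the first term on the right is
$O(\eps)$, and the last integral tends boundedly to $n(0^+,\cdot)^2$.
Integrate in time and let $\eps\to0$.

(ii) Suppose that $n(0^+,s)>0$. Let $\hat x=\min\{1,s\,n(0^+,s)/4\}$, and
let $\beta>0$ solve $\beta'=-2\beta(1+\beta)$ with $\beta(s)=4/s$. The
function $u=\beta(t)(\hat x-x)$ satisfies $L[u]=0$, and $u\le0\le n$ at
$x=1$. By the Oleinik inequality, $u(s)\le n(s)$. Lemma~\ref{l:local} with
$v=n$ and $\eps\to0$ gives $u\le n$ for all $t>s$. Hence
$n(0^+,t)\ge\beta(t)\hat x>0$. We may therefore take
$t_*=\inf\{s>0:n(0^+,s)>0\}$.

(iii) If $n(0^+,t)=0$, the last two steps show that $N[n(s)]=N[n(t)]$ for
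$0<s<t$. Letting $s\to0$, we find by Fatou's lemma that
\[
  \frac12+2\delta=N[\nin]\le N[S(t)]
  =\frac12+2\Bigl(1+\frac1{2\sqrt t}\Bigr)^2-2 .
\]
This says that $1/(2\sqrt t)\ge\sqrt{1+\delta}-1$.

(iv) Comparison with $n_0$ gives $n\le x$, so $n(0^+,t)=0$. Now apply (i) and
let $s\to0$.
\end{proof}

\section{Convergence to equilibrium}\label{s:large}

\subsection{Solutions below the largest equilibrium}

\begin{prop}\label{p:below}
Let $v$ be the weak solution with data $v^{\rm in}\not\equiv0$, where
$0\le v^{\rm in}\le x$. Define $\mu$ by $N[n_\mu]=N[v^{\rm in}]$. Then
\[
  \|v(t)-n_\mu\|_1\le4e^{-t/12}\qquad\text{for all $t\ge0$}.
\]
\end{prop}

\begin{proof}
1. (The primitive.) By Theorem~\ref{t:comp} we have $0\le v\le x$, and both
$\int_0^1v\,dx$ and $\int_0^1(x-v)\,dx$ are nonincreasing. So $N[v(t)]$ is
constant. Thus $w=v-n_\mu$ has integral zero, and $|w|\le x$. The function
\[
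  W(x,t)=\int_x^1w(y,t)\,dy=-\int_0^xw(y,t)\,dy
\]
is continuous on $[0,1]\times[0,\infty)$ and smooth in $Q$. It vanishes at
$x=0$ and $x=1$, and $|W|\le x^2/2$. Since $\Dt W=-J[v]$ and $J[n_\mu]=0$,
identity \eqref{e:diff} gives
\begin{equation}\label{e:W}
  \Dt W=x^2\Dxx W+b\,\Dx W,\qquad b=v+n_\mu-2x\le0 .
\end{equation}

2. (Decay of $W$.) The function $\Phi=\frac12\sqrt x\,e^{-t/4}$ satisfies
$\Dt\Phi=x^2\Dxx\Phi$ and $b\,\Dx\Phi\le0$, so it is a supersolution of
\eqref{e:W}. For $\delta>0$ and either sign, let $Z=\pm W-\Phi-\delta t$.
Then $Z\le0$ at $t=0$, $x=0$ and $x=1$, while
$\Dt Z-x^2\Dxx Z-b\,\Dx Z<0$ in $Q$. Hence $Z$ has no positive maximum on
any rectangle $[0,1]\times[0,T]$. Letting $\delta\to0$, we obtain
\begin{equation}\label{e:Wdecay}
  |W|\le\Phi\le\tfrac12e^{-t/4}.
\end{equation}

3. (Decay of $w$.) Because $b=w+2(n_\mu-x)$ and $\Dx W=-w$, equation
\eqref{e:W} can be rewritten as
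\[
  w^2=-\Dt W+x^2\Dxx W+2(n_\mu-x)\,\Dx W .
\]
Multiply by $1-x$ and integrate by parts over $(0,1)\times(t,t+1)$, where
$t>0$. No boundary terms arise at $x=1$, where $1-x$ and $W$ vanish. None
arise at $x=0$, since $W$ and $\Dx W$ are $O(x)$. We get
\[
  \int_t^{t+1}\!\!\int_0^1(1-x)\,w^2\,dx\,d\tau
  =-\int_0^1(1-x)\,W\,dx\,\Big|_t^{t+1}
   +\int_t^{t+1}\!\!\int_0^1h\,W\,dx\,d\tau ,
\]
where $h=\bigl(x^2(1-x)\bigr)''-2\bigl((1-x)(n_\mu-x)\bigr)'$. The bounds
$|n_\mu-x|\le x$ and $|n_\mu'-1|\le1$ give $|h|\le6$. By \eqref{e:Wdecay},
the right side is at most $4e^{-t/4}$.

Consequently $\int_0^1(1-x)w(\tau)^2\,dx\le4e^{-t/4}$ at some time
$\tau\in[t,t+1]$. Split the interval $(0,1)$ at $1-\eta$, where
$\eta=e^{-t/12}$. Contraction, the bound $|w|\le1$ and the Cauchy--Schwarz
inequality give
\[
  \|w(t+1)\|_1\le\|w(\tau)\|_1\le\eta+2\eta^{-1/2}e^{-t/8}=3e^{-t/12}.
\]
As $3e^{1/12}<4$, this proves the claim for times greater than $1$. For
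earlier times it follows from $\|w\|_1\le\frac12$.
\end{proof}

\subsection{General solutions}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $s\ge0$ let
\[
  m(s)=\int_0^1\min\{n(s),x\}\,dx=\frac12-\int_0^1(x-n(s))_+\,dx .
\]
Apply \eqref{e:stab} with $p=0$ to the pairs $(n_0,n)$ and $(n,0)$. It shows
that $m(s)$ is nondecreasing and that $N[n(s)]$ is nonincreasing. Since
$n\le S$, for $s>0$ we have
\[
  0\le N[n(s)]-m(s)=\int_0^1(n(s)-x)_+\,dx
  \le\sigma(s):=\frac1{2s}+\frac2{\sqrt s}.
\]
Therefore $m(s)$ and $N[n(s)]$ have a common limit $m_\infty$, and
\[
  0<m(0)\le m_\infty\le\tfrac12,\qquad 0\le m_\infty-m(s)\le\sigma(s).
\]
Define $\mu\in[0,\infty)$ by $N[n_\mu]=m_\infty$.

Fix $s>0$. Let $v$ be the solution with data $\min\{n(s),x\}$, and define
$\nu$ by $N[n_\nu]=m(s)$. Using $L^1$ contraction,
Proposition~\ref{p:below} and \eqref{e:ordered} for the three terms in turn,
we obtain
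\begin{align*}
  \|n(2s)-n_\mu\|_1
  &\le\|n(2s)-v(s)\|_1+\|v(s)-n_\nu\|_1+\|n_\nu-n_\mu\|_1\\
  &\le\sigma(s)+4e^{-s/12}+\sigma(s).
\end{align*}
Taking $s=t/2$ gives \eqref{e:rate}.
\end{proof}

\appendix

\section{Smoothness for positive energy}\label{s:reg}

We recall the local regularity theory for the linear Dirichlet problem
\cite[Ch.~II, Lemma~3.3; Ch.~IV, \S\S5, 9, 10]{LSU}. All spaces below are
local on $Q^a$, so they include regularity up to $x=1$. The operator
$\Dt-x^2\Dxx$ is uniformly parabolic on compact subsets of $Q^a$. Suppose that
\begin{equation}\label{e:linear}
  M,\ \Dx M,\ \Dxx M,\ \Dt M\in L^2\loc,\qquad
  \Dt M-x^2\Dxx M=g,\qquad M(1,t)=0 .
\end{equation}
\begin{itemize}
\item[(R1)] If $g\in L^q\loc$ with $2\le q<\infty$, then
$M\in W^{2,1}_{q,\rm loc}$. Hence $\Dx M\in L^r\loc$ whenever
$\frac1r>\frac1q-\frac13$, and $\Dx M$ is locally H\"older continuous if $q>3$.
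\item[(R2)] If $g\in C^{\gamma,\gamma/2}\loc$ for a noninteger $\gamma>0$, then
$M\in C^{2+\gamma,1+\gamma/2}\loc$. Hence
$\Dx M\in C^{1+\gamma,(1+\gamma)/2}\loc$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Write $J=J[n]$, so that $J\in L^1\loc(Q^a)$. Given $a'\in(a,1)$, choose a
smooth $\phi\ge0$ that vanishes near $a$ and equals $1$ on $[a',1]$. By
\eqref{e:weak}, the function $t\mapsto\int\phi\,n\,dx$ has the locally
integrable derivative $-\int\phi'J\,dx$. So $\|n(t)\|_{L^1(a',1)}$ is locally
essentially bounded for $t>0$. The Gagliardo--Nirenberg inequality on $(a',1)$,
\[
  \|n\|_{L^4}^4\le C\,\|n\|_{L^1}^2\,\|n\|_{H^1}^2 ,
\]
now gives $n\in L^4\loc(Q^a)$. Hence $J\in L^2\loc(Q^a)$.

Let $M(x,t)=\int_x^1n(y,t)\,dy$. In \eqref{e:weak} take
$\psi(x,t)=\int_a^x\xi(y,t)\,dy$, with
$\xi\in C_c^\infty((a,1)\times(0,\infty))$. This shows that $\Dt M=-J$. Thus
\eqref{e:linear} holds with
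\[
  g=2xn-n^2,\qquad n=-\Dx M .
\]
Apply (R1) with $q=2$, $q=\frac52$ and $q=4$. We find in turn that
$n\in L^5\loc$, that $n\in L^8\loc$, and that $n$ is locally H\"older
continuous. Repeated use of (R2) then gives $M\in C^\infty(Q^a)$. Finally,
$\Dt M=-J$ and $M(1,t)=0$ imply $\Dt n=\Dx J$ and $J(1,t)=0$.
\end{proof}

\end{document}
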